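\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathcal{S}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dout}{\partial_{\mathrm{out}}}

\begin{document}

\title[Anchored expansion from volume growth]{Anchored expansion of Delaunay complexes from volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Krauz and Paquette proved that a set of points in real hyperbolic space with anchored bounded density and anchored bounded vacancy has a Delaunay graph with positive anchored expansion. We give a short, self-contained proof, with an explicit constant. It uses neither horoballs nor convex hulls, and in particular it avoids the Benjamini--Eldan volume bound on which the original proof rests. Negative curvature enters through a single change of variables in the upper half-space. As a result, the argument also applies to Poisson--Delaunay graphs in every symmetric space of noncompact type.
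\end{abstract}
\maketitle

\section{Introduction}

Since Kesten's work on random walks on groups \cite{Kesten}, nonamenability has been a basic link between geometry and probability. It is, however, easily destroyed by randomness. A typical random graph contains arbitrarily bad finite pieces somewhere, and these rule out a linear isoperimetric inequality. Anchored expansion, which was introduced by Benjamini, Lyons and Schramm \cite{BLS} following Thomassen \cite{Thomassen}, tolerates such pieces if they are far from a root. See \cite{Virag} for its consequences for random walk.

For a set $V$ of vertices in a graph, write $\dout V$ for the set of vertices of $V$ that are adjacent to some vertex not in $V$. A connected graph has \emph{positive anchored expansion}, or is \emph{anchored nonamenable}, if there are a vertex $\rho$ and a constant $c>0$ such that
\begin{equation}\label{eq:anchored}
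  |\dout V|\geq c\,|V| \qquad\text{for every finite connected } V\ni\rho .
\end{equation}

Benjamini, Krauz and Paquette \cite{BKP} found a deterministic criterion for a Delaunay graph in real hyperbolic space $\Hd$, $d\geq 2$, to satisfy \eqref{eq:anchored}. The purpose of this note is to derive their theorem directly from the fact that thickening a subset of $\Hd$ multiplies its volume.

\subsection{Voronoi cells and Delaunay graphs}

We write $\dist$ for hyperbolic distance, between points or between sets, and we put
\[
  N_r(E)=\{x:\dist(x,E)\leq r\}.
\]
Let $\PP\subset\Hd$ be nonempty and locally finite. The \emph{Voronoi cell} with \emph{nucleus} $p\in\PP$ is
\[
  C_p=\{z:\dist(z,p)=\dist(z,\PP)\}.
\]
The cells are closed and convex, and they cover $\Hd$. They form a locally finite family, because a cell that meets the ball of radius $r$ about $o$ has its nucleus within $2r+\dist(o,\PP)$ of $o$.

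The \emph{Delaunay graph} has vertex set $\PP$, and distinct $p,q$ are adjacent when $C_p\cap C_q\neq\emptyset$. This is the same as asking that $p$ and $q$ lie on the boundary of an open ball that misses $\PP$, since the centers of such balls are the points of $C_p\cap C_q$. The graph is connected because $\Hd$ is.

\subsection{Main result}

Following \cite{BKP}, fix a cocompact lattice and let $\Gamma$ be the associated tessellation of $\Hd$ by congruent compact convex polyhedra. We call these polyhedra \emph{tiles}, and we keep the word \emph{cell} for the Voronoi cells of $\PP$. Two tiles are adjacent if they meet in codimension one. Fix a tile $A$, and let $\LA$ be the family of finite connected sets of tiles that contain $A$. For $J\subset\Gamma$, let $[J]$ be the union of the tiles in $J$.

A set $\PP\subset\Hd$ has \emph{anchored bounded density} if there is a $K<\infty$ such that
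\begin{equation}\label{eq:density}
  |\PP\cap[J]|\leq K|J| \qquad\text{for all } J\in\LA .
\end{equation}
It has \emph{anchored bounded vacancy} if there are $M>0$ and $\delta\in(0,1]$ such that
\begin{equation}\label{eq:vacancy}
  \bigl|\{B\in\Gamma:\dist(B,[J])\leq M,\ B\cap\PP\neq\emptyset\}\bigr|\geq\delta|J|
  \qquad\text{for all } J\in\LA .
\end{equation}
The first condition makes $\PP$ locally finite, and the second makes it nonempty.

Let $\Vol$ be hyperbolic volume, scaled so that each tile has volume $1$. Let $D$ be the diameter of a tile, and let $b(r)$ be the volume of a closed ball of radius $r$.

\begin{theorem}[{Benjamini--Krauz--Paquette \cite[Theorem 1.1]{BKP}}]\label{thm:main}
If $\PP\subset\Hd$ satisfies \eqref{eq:density} and \eqref{eq:vacancy}, then its Delaunay graph has positive anchored expansion.
\end{theorem}

\noindent We show that \eqref{eq:anchored} holds for any $\rho\in\PP$ whose cell meets $A$, with
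\begin{equation}\label{eq:constants}
  c=\frac{1}{K\,b(3L)},\qquad\text{where}\quad L=M+2D+r \quad\text{and}\quad r=\frac{\log(2/\delta)}{d-1}.
\end{equation}

The idea is as follows. Let $\Omega$ be the union of the cells with nuclei in $V$, and suppose that it meets $n$ tiles. The vacancy condition supplies a set of volume at least $\delta n$ that is close to both $\Omega$ and $\PP$. A bounded thickening raises this volume to $2n$, so that volume at least $n$ lies outside $\Omega$. But a point outside $\Omega$ that is close to both $\Omega$ and $\PP$ is close to $\dout V$. Hence $|\dout V|$ is at least a constant multiple of $n$, while $|V|\leq Kn$ by the density condition.

Because it uses so little about $\Hd$, the same argument gives the following.

\begin{theorem}\label{thm:poisson}
Let $\X$ be a Riemannian symmetric space of noncompact type, or the product of one with a Euclidean space. Let $\Pi^\lambda$ be a Poisson process on $\X$ whose intensity is $\lambda>0$ times Riemannian volume. Almost surely, the Delaunay graph of $\Pi^\lambda$ has positive anchored expansion.
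\end{theorem}

\noindent Here too, nuclei are adjacent when their cells intersect. For $\X=\Hd$ this is \cite[Corollary 1.2]{BKP}. To our knowledge the other cases are new.

\subsection{Related work and discussion}

\subsubsection*{The original proof}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BKP}, whose statements we cite by their arXiv numbering. It describes unbounded cells in terms of empty horoballs, shows that a finite set has the same convex hull as the nuclei of its unbounded cells, and shows that a point of the set near the boundary of this hull is near one of those nuclei. It then applies the theorem of Benjamini and Eldan \cite{BE} that the convex hull of $n$ points of $\Hd$ has volume $O(n)$. The outcome is a lower bound for $|\dout V|$ by a multiple of the number of tiles that meet $V$. Three further comparisons relate that number to $|V|$.

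That lower bound, \cite[Lemma 3.1]{BKP}, holds for every finite $V$ as soon as all cells are bounded, and it is of independent interest. We neither use nor reprove it. Our observation is that the vacancy hypothesis makes it unnecessary, together with all the convex geometry behind it. Convex hulls are also what ties the original proof to hyperbolic space. In $\mathbb{H}^2\times\R$, for example, the product of a triangle and a long interval is the hull of six points and has arbitrarily large volume.

\subsubsection*{Borrowed ideas}

The device of applying \eqref{eq:density} and \eqref{eq:vacancy} to tiles met by the cells of $V$ comes from \cite[Section 3]{BKP}, and the first inclusion in Lemma \ref{lem:near} is a version of \cite[Lemma 3.3]{BKP}. Growth of neighborhoods also appears in that paper, though not in the proof of the main theorem. It is used in \cite[Section 4]{BKP} to check \eqref{eq:vacancy} for Poisson points, and Lemma \ref{lem:poisson} repeats that argument.

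Lemma \ref{lem:growth} is classical. It is the integrated form of the linear isoperimetric inequality in $\Hd$ (see \cite{Yau}). Its proof is the familiar one by which nonunimodularity forces expansion (see \cite{SW} for graphs).

\subsubsection*{Poisson--Voronoi tessellations}

Benjamini, Paquette and Pfeffer \cite{BPP} proved anchored expansion for the Poisson--Delaunay graph of $\mathbb{H}^2$, in a form that counts boundary edges and weights vertices by their degrees. They also used convex hulls. We do not treat the weighted form. Paquette \cite{Paquette} deduced the weaker property of invariant nonamenability, for stationary Delaunay graphs in symmetric spaces, from nonamenability of the ambient space. Our argument draws an anchored conclusion from the same source. For recent work on random walk on hyperbolic Poisson--Delaunay graphs, see \cite{Sakamoto}.

\subsubsection*{Organization}

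Section \ref{sec:geometry} contains two geometric lemmas, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:poisson}, which is not needed for that proof, establishes Theorem \ref{thm:poisson}.

\section{Volume growth and the boundary of a union of Voronoi cells}\label{sec:geometry}

The first lemma is our only use of negative curvature.

\begin{lemma}\label{lem:growth}
For every compact $E\subset\Hd$ and every $r\geq0$,
\[
  \Vol(N_r(E))\geq e^{(d-1)r}\Vol(E).
\]
\end{lemma}
\begin{proof}
In the upper half-space model $\{(u,h):u\in\R^{d-1},\,h>0\}$, the volume element is a constant multiple of $h^{-d}\,du\,dh$. The map $(u,h)\mapsto(u,e^{-r}h)$ therefore multiplies volume by $e^{(d-1)r}$. It moves each point a distance $r$ along a vertical geodesic, so it sends $E$ into $N_r(E)$.
\end{proof}

The second lemma locates boundary vertices using the triangle inequality.

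\begin{lemma}\label{lem:near}
Let $\PP$ be locally finite, let $V\subset\PP$ be finite and nonempty, and let $L>0$. Put $\Omega=\bigcup_{v\in V}C_v$ and $W=N_L(\Omega)\cap N_L(\PP)$. Then
\[
  W\subset N_{3L}(V)
  \qquad\text{and}\qquad
  W\setminus\Omega\subset N_{3L}(\dout V).
\]
\end{lemma}
\begin{proof}
Let $x\in W$. Take a point $y$ of the closed set $\Omega$ nearest to $x$, and take $v\in V$ with $y\in C_v$. Then $\dist(x,y)\leq L$ and
\[
  \dist(y,v)=\dist(y,\PP)\leq\dist(y,x)+\dist(x,\PP)\leq 2L,
\]
so $\dist(x,v)\leq3L$. If $x\notin\Omega$, then the half-open geodesic segment $[x,y)$ misses $\Omega$, and so it is covered by the cells with nuclei outside $V$. The union of those cells is closed, by local finiteness. Hence $y\in C_w$ for some $w\notin V$, and therefore $v\in\dout V$.
\end{proof}

\section{Lattice discretization and the volume comparison}\label{sec:proof}

To apply the hypotheses we need a standard property of tessellations, which we prove for completeness.

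\begin{lemma}\label{lem:connected}
If $\Omega\subset\Hd$ is nonempty and connected, then the set $J$ of tiles that meet $\Omega$ is connected.
\end{lemma}
\begin{proof}
The tiles outside $J$ have closed union, so $\Omega$ has a connected open neighborhood that avoids them. Deleting the faces of codimension at least two from this neighborhood leaves a connected set $U$. The tiles of $J$ form a locally finite closed cover of $U$, each of them meets $U$, and two of them that share a point of $U$ are adjacent. A disconnection of $J$ would therefore disconnect $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ and $L$ be as in \eqref{eq:constants}, and choose $\rho\in\PP$ whose cell meets $A$. Given a finite connected $V\ni\rho$, put
\[
  \Omega=\bigcup_{v\in V}C_v,\qquad
  W=N_L(\Omega)\cap N_L(\PP),\qquad
  J=\{B\in\Gamma:B\cap\Omega\neq\emptyset\}.
\]
Cells are connected and adjacent cells intersect, so $\Omega$ is connected. By Lemma \ref{lem:connected}, $J$ is a connected set of tiles, and it contains $A$.

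We do not yet know that $J$ is finite, so consider any $I\in\LA$ with $I\subset J$. Let $E$ be the union of the tiles that meet $\PP$ and are at distance at most $M$ from $[I]$. By \eqref{eq:vacancy}, $\Vol(E)\geq\delta|I|$. Every point of $E$ is within $D$ of $\PP$ and within $M+2D$ of $\Omega$, so $N_r(E)\subset W$. Lemma \ref{lem:growth} now gives
\begin{equation}\label{eq:key}
  \Vol(W)\geq e^{(d-1)r}\,\delta|I|=2|I|.
\end{equation}

By the first inclusion of Lemma \ref{lem:near}, $W$ has finite volume. If $J$ were infinite, it would contain arbitrarily large members of $\LA$, contradicting \eqref{eq:key}. So $J\in\LA$, and we may take $I=J$. The second inclusion of Lemma \ref{lem:near} and the inclusion $\Omega\subset[J]$ then give
\[
  2|J|\leq\Vol(W)\leq\Vol(\Omega)+b(3L)\,|\dout V|\leq|J|+b(3L)\,|\dout V|.
\]
Since $V\subset\PP\cap[J]$, we conclude from \eqref{eq:density} that
\[
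  |V|\leq K|J|\leq K\,b(3L)\,|\dout V|. \qedhere
\]
\end{proof}

\begin{remark}
As usual, the choice of root affects only the constant. The graph is infinite, since otherwise $V=\PP$ would violate \eqref{eq:anchored}. Hence $|\dout V|\geq1$ for every finite nonempty $V$. If $P$ is the vertex set of a path from $\rho$ to another vertex $\rho'$, then every finite connected $V\ni\rho'$ satisfies
\[
  c|V|\leq|\dout(V\cup P)|\leq|\dout V|+|P|\leq(1+|P|)\,|\dout V|.
\]
\end{remark}

\section{Application to Poisson point processes in symmetric spaces}\label{sec:poisson}

Let $\X$ be as in Theorem \ref{thm:poisson}. In this section $\dist$, $\Vol$ and $b$ refer to the Riemannian distance and volume of $\X$. We first give the substitute for Lemma \ref{lem:growth}.

\begin{lemma}\label{lem:growthX}
For every $R>0$ there is an $r>0$ such that $\Vol(N_r(E))\geq R\Vol(E)$ for all compact $E\subset\X$.
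\end{lemma}
\begin{proof}
By the Iwasawa decomposition \cite[Chapter VI]{Helgason}, a symmetric space of noncompact type is isometric to a nonunimodular solvable Lie group with a left-invariant metric. The same is then true of its product with a Euclidean space. Identify $\X$ with such a group, so that $\Vol$ is a left Haar measure. The map $x\mapsto xg$ moves every point by the same distance $\dist(e,g)$, and it multiplies volume by a constant $\chi(g)$. The homomorphism $\chi:\X\to(0,\infty)$ is nontrivial, and hence unbounded. Choose $g\neq e$ with $\chi(g)\geq R$, and let $r=\dist(e,g)$.
\end{proof}

No lattice is needed. Fix a maximal subset of $\X$ whose points are at mutual distances at least $1$. Let the \emph{tiles} now be the closed unit balls about these points, and call the concentric closed balls of radius $1/3$ their \emph{cores}. The tiles cover $\X$ and have diameter at most $D=2$, and the cores are disjoint. Hence the tiles form a locally finite family, and every finite set $J$ of tiles satisfies
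\begin{equation}\label{eq:comparable}
  b(1/3)\,|J|\leq\Vol([J])\leq b(1)\,|J|.
\end{equation}
Declare two tiles adjacent if they intersect, and define $\LA$ and conditions \eqref{eq:density} and \eqref{eq:vacancy} as before.

\begin{proposition}\label{prop:general}
If $\PP\subset\X$ satisfies \eqref{eq:density} and \eqref{eq:vacancy}, then its Delaunay graph has positive anchored expansion.
\end{proposition}
\begin{proof}
Cells need not be convex, but they are connected. Indeed, if $y$ lies on a shortest path from $p$ to $z\in C_p$, then $y\in C_p$, because
\[
  \dist(y,\PP)\geq\dist(z,\PP)-\dist(z,y)=\dist(y,p).
\]
Lemma \ref{lem:near} holds with the same proof. Lemma \ref{lem:connected} is immediate for the new adjacency, as the tiles are a locally finite closed cover of $\X$.

Now follow the proof of Theorem \ref{thm:main}, with $r$ given by Lemma \ref{lem:growthX} for $R=2b(1)/(\delta\, b(1/3))$, and with $L=M+2D+r$. By \eqref{eq:comparable} we have $\Vol(E)\geq\delta\, b(1/3)|I|$, so \eqref{eq:key} becomes $\Vol(W)\geq2b(1)|I|$. As before, $J$ is finite, and
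\[
  2b(1)|J|\leq\Vol(W)\leq b(1)|J|+b(3L)\,|\dout V|.
\]
Thus $|V|\leq K|J|\leq K\,b(3L)\,|\dout V|/b(1)$.
\end{proof}

Theorem \ref{thm:poisson} follows from Proposition \ref{prop:general} and the next lemma, whose proof is the union bound of \cite[Lemma 4.2]{BKP}.

\begin{lemma}\label{lem:poisson}
Almost surely, $\Pi^\lambda$ satisfies \eqref{eq:density} and \eqref{eq:vacancy} for some random $K$, $M$ and $\delta$.
\end{lemma}
\begin{proof}
Since the cores are disjoint, each tile has at most $m=b(3)/b(1/3)$ neighbors. A set $J\in\LA$ of size $n$ is the range of a walk of length $2(n-1)$ from $A$, so there are at most $\Delta^n$ such sets, where $\Delta=m^2$. Fix one of them.

The variable $Z=|\Pi^\lambda\cap[J]|$ is Poisson with mean at most $\lambda b(1)n$. Therefore
\[
  \mathbb{P}(Z>Kn)\leq e^{-Kn}\,\mathbb{E}e^{Z}\leq e^{-Kn+(e-1)\lambda b(1)n}\leq(2\Delta)^{-n}
\]
for a sufficiently large constant $K$.

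The tiles at distance at most $M$ from $[J]$ cover $N_M([J])$. Given $T>0$, Lemma \ref{lem:growthX} and \eqref{eq:comparable} thus provide an $M$, independent of $J$, for which there are at least $Tn$ such tiles. Their cores meet $\Pi^\lambda$ independently, each with probability $p=1-e^{-\lambda b(1/3)}$. If $Y$ is the number that do, then
\[
  \mathbb{P}(Y<n)\leq e^{n}\,\mathbb{E}e^{-Y}\leq e^n(1-p+p/e)^{Tn}\leq(2\Delta)^{-n}
\]
for a sufficiently large constant $T$.

These probabilities are summable over $J\in\LA$. By the Borel--Cantelli lemma, almost surely the inequalities in \eqref{eq:density} and \eqref{eq:vacancy} hold, with $\delta=1$, for all but finitely many $J$. The set $\Pi^\lambda$ is almost surely locally finite and nonempty. We can therefore accommodate the exceptional sets by increasing $K$, increasing $M$ until some tile meeting $\Pi^\lambda$ is within distance $M$ of $A$, and then decreasing $\delta$.
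\end{proof}

\end{document}
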